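\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\para}[1]{\vspace{2mm}\noindent\textbf{#1}}

\title{A Short Proof of the Pointer Machine Lower Bound for\\
Two-Pattern and Set Intersection Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the space--time trade-off of Afshani and Nielsen
for document indexing. It states that a pointer machine reporting the $k$ answers to a
\emph{two-pattern}, \emph{forbidden-pattern}, \emph{two-forbidden-pattern} or \emph{set
intersection} query in $Q(n)+O(k)$ time needs space $S(n)$ with $S(n)Q(n)=\Omega(n^{2-o(1)})$.
The proof rests on one double count and one union bound. It needs no general lower bound
framework, no tree decomposition and no concentration inequality. One random table serves all
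four problems, and the sharpest form of the original bound is recovered.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the main theorem of Afshani and Nielsen~\cite{AN16}, an
unconditional pointer machine lower bound for four indexing problems. The theorem is theirs, and
our contribution is a simpler argument. The new step is to count every reported object once for
each of the last few memory cells on the way to it. This gives a single inequality that takes the
place of the framework used in~\cite{AN16}. Since the inequality can be summed over all queries,
the hard input also becomes easier to analyze.

In document indexing we preprocess a collection of strings, called documents, so that those
matching a query can be listed quickly. Throughout, $n$ is the total size of the input, $k$ is
the size of the output, $S(n)$ is the space, and $Q(n)\ge1$ is the part of the query time that
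does not depend on $k$. Logarithms are binary and $[q]=\{1,\dots,q\}$.

\subsection{New and Previous Results}

\begin{table}[h]
\centering\small
\begin{tabular}{p{3.5cm}|p{5.5cm}|p{4.9cm}}
\textbf{Step} & \textbf{Proof in~\cite{AN16}} & \textbf{This paper}\\ \hline\hline
Limiting the machine & Tree partition lemma, then a Catalan count of subtrees
  & A double count (Lemma~\ref{lem:count})\\ \hline
Outputs are large & Chernoff bound for every query & The average is known exactly\\ \hline
Outputs overlap little & Chernoff bound and union bound & A union bound (Lemma~\ref{lem:table})\\ \hline
The other three problems & Two more random inputs and a suffix tree reduction
  & The same table and the same answers
\end{tabular}
\caption{The steps of the two proofs.}
\end{table}

\subsubsection{Two-Pattern and Forbidden-Pattern Queries}

A query consists of two patterns $P_1$ and $P_2$. The \emph{two-pattern} problem (2P) asks for the
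documents that contain both. The \emph{forbidden-pattern} problem (FP) asks for those that
contain $P_1$ and avoid $P_2$, and the \emph{two-forbidden-pattern} problem (2FP) for those that
avoid both. Documents are reported by their indices.

\para{Previous Results.}
Leaving aside the time to read the patterns, Ferragina et al.~\cite{FKMS03} solved 2P with
$n^{2-\alpha}\log^{O(1)}n$ space and $O(n^\alpha+k)$ query time for any $0<\alpha<1$. With
near-linear space, query times within polylogarithmic factors of $\sqrt{nk}$ are known for
2P~\cite{CP10} and FP~\cite{HSTV12}. Fischer et al.~\cite{FGK+12} introduced FP and proved a
slightly super-linear space lower bound, and Larsen et al.~\cite{LMNT15} derived conditional
hardness from Boolean matrix multiplication. Afshani and Nielsen~\cite[Theorem~9]{AN16} then
proved $S(n)Q(n)=\Omega(n^{2-o(1)})$ on the pointer machine. In its sharpest form, their bound is
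\begin{equation}\label{eq:sharp}
 S(n)\,Q(n)=\Omega\!\left(\frac{n^2}{2^{O(\sqrt{\log(n/Q(n))})}\,\log^2 n}\right).
\end{equation}
We know of no other proof of this theorem.

\para{Our Results.}
We prove their theorem in full (Theorem~\ref{thm:main}), including~\eqref{eq:sharp} and the
consequence for query times $O((nk)^{1/2-\alpha}+k)$. Our patterns are single letters, so reading
them takes constant time. Section~\ref{sec:ext} covers binary alphabets. The other results
of~\cite{AN16}, on wild cards, gapped patterns and the semi-group model, are not treated here.

\subsubsection{Set Intersection Queries}

In the \emph{set intersection} problem (SI) the input is a family of sets of total size $n$. A
query names two of the sets and asks for their common elements.

\para{Previous Results.}
Dietz et al.~\cite{DMRU95} proved lower bounds for sequences of updates and queries in the
arithmetic model. The pointer machine bound of~\cite{AN16} holds for SI as well, and Goldstein et
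al.~\cite{GKLP17} conjectured a corresponding bound for the RAM. A recent unrefereed preprint of
Smith~\cite{Smi26} gives a word-RAM structure that beats this conjecture by a polynomial factor,
which indicates that the restriction to pointers is essential.

\para{Our Results.}
We obtain~\eqref{eq:sharp} for SI together with the three document problems. Our four hard
instances have identical answers, so they need only one analysis.

\subsection{Technical Preliminaries}

\para{The Pointer Machine Model.}
We use the same model as~\cite{AN16}, which is Chazelle's version~\cite{Cha90} of the pointer
machine~\cite{Tar79}. A data structure is a directed graph of out-degree at most two with a
distinguished root. Each node stores at most one \emph{object}, that is, a document or a set
element. A query \emph{explores} a set of nodes, each reachable from the root along a directed
path of explored nodes, and every object in the answer must be stored in an explored node. Space
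is the number of nodes and time is the number of explored nodes. Nothing else is charged.

\para{Known Frameworks.}
The standard tool for such lower bounds is the framework of Chazelle~\cite{Cha90} and Chazelle
and Rosenberg~\cite{CR96}, which recent work continues to use~\cite{AC22,AC23}. It asks for a
family of queries whose answers are all large and overlap little. Afshani and Nielsen prove a
refined version of it. They cut each explored tree into small subtrees with many outputs, using a
lemma from~\cite{Afs12}, and then enumerate the marked subtrees that the graph can contain.

\para{Our Techniques.}
We attach just one set to each node: its \emph{ball}, consisting of the objects stored fewer than
$r$ pointers away. Apart from a few objects near the root, every output lies in the balls of $r$
explored nodes. A fast query with a large output must therefore meet many balls that hold several
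of its outputs. In a random input, no small set of objects does this for more than a few queries.
Hence there must be many balls, and so many nodes.

Several ingredients come from earlier work. The principle that a small neighborhood in the graph
can help only a few queries is Chazelle's. Our input is a random table queried in two columns,
which is in essence the 2P input of~\cite{AN16}. Its analysis is the usual union bound for random
expanders, and writing the rows of a Boolean matrix as documents is a standard device
(see~\cite{LMNT15}). Balls play the role of blocks in the indexability model~\cite{HKMPS02}. Our
double count is an averaged form of the fact that about a $1/r$ fraction of the nodes of a tree
suffices to come within distance $r$ of all of them~\cite{MM75}. The proof below invokes none of
these results.

\section{The Reporting Lower Bound}\label{sec:main}

\begin{theorem}[Afshani and Nielsen]\label{thm:main}
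Consider a pointer machine data structure for 2P, FP, 2FP or SI with space $S(n)$. If its query
time is $Q(n)+O(k)$, then $S(n)Q(n)=\Omega(n^{2-o(1)})$. If its query time is
$O((nk)^{1/2-\alpha}+k)$ for a constant $0<\alpha<1/2$, then
$S(n)=\Omega\bigl(n^{\frac{1+6\alpha}{1+2\alpha}-o(1)}\bigr)$.
\end{theorem}

We derive it from the following quantitative statement.

\begin{theorem}\label{thm:explicit}
Let $n\ge2$, $c\ge1$ and $1\le Q\le n$ be integers. Each of the four problems has an input of
size $n$ with the following property. If a data structure with $S$ nodes answers every query on
this input by exploring at most $Q+ck$ nodes, then
\[
 S\,Q\;\ge\;\frac{n^2}{2^{O(c+\sqrt{c\log(n/Q)})}\,\log^2 n}.
\]
\end{theorem}

\para{Preliminaries.}
Let $\beta\ge2$ be an integer, to be fixed at the end, and put $r=2c\beta$ and $B=2^r$. The
\emph{ball} $N(v)$ of a node $v$ is the set of objects stored in nodes reachable from $v$ by at
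most $r-1$ pointers. Since the out-degree is at most two, $|N(v)|\le B$. Call $v$ \emph{rich} for
a query if $N(v)$ contains at least $\beta$ objects of the answer.

\begin{lemma}\label{lem:count}
If a query has $k$ outputs, explores at most $Q+ck$ nodes, and has $h$ rich nodes, then
\[ k\le Q+2B+Bh. \]
\end{lemma}

\begin{proof}
Let $A$ be the answer. At least $k-B$ objects of $A$ lie outside the ball of the root. For such
an object $x$, take a simple path of explored nodes from the root to a node storing $x$. It has
more than $r$ nodes, and $x$ lies in the ball of each of the last $r$. Therefore
\[
 r(k-B)\;\le\;\sum_{v\text{ explored}}|N(v)\cap A|\;\le\;\beta(Q+ck)+Bh,
\]
since a rich node contributes at most $B$ to the sum and any other node less than $\beta$.
Dividing by $r/2=c\beta\ge1$ gives $2k-2B\le Q+k+Bh$.
\end{proof}

\para{The Documents.}
Put $q=B^2$. The input is built from a table $M$ with $D$ rows, $m$ columns and entries in $[q]$.
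Call a column \emph{crowded} for a set $X$ of rows if some $\beta$ rows of $X$ have the same entry
in that column.

\begin{lemma}\label{lem:table}
Let $D,m,\ell$ be positive integers with $2m\le B^{\beta-2}$ and $\ell>B\log D$. There is a table
in which every set of at most $B$ rows has fewer than $\ell$ crowded columns.
\end{lemma}

\begin{proof}
Choose the entries independently and uniformly. For a fixed set $X$ of at most $B$ rows, the
columns are crowded independently, each with probability at most
\[ \binom{B}{\beta}q^{1-\beta}\le B^{2-\beta}\le\frac1{2m}. \]
There are at most $D^B$ nonempty sets $X$ and at most $m^\ell$ sets of $\ell$ columns. So the
table fails with probability at most $D^Bm^\ell(2m)^{-\ell}=D^B2^{-\ell}<1$.
\end{proof}

Fix such a table. Its rows are the objects. For $i\in[m]$ and $a\in[q]$, let
\[ A_{i,a}=\{x\in[D]: M[x,i]=a\}. \]
These sets are the input for SI, and their total size is $mD$. For the other three problems, row
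$x$ becomes a document with one letter for each pair $(i,a)$. That letter is $(i,a)^+$ if
$x\in A_{i,a}$ and $(i,a)^-$ otherwise. The documents have total length $qmD$.

We will have $qmD\le n$. To reach size exactly $n$, append copies of a new letter to one document,
or add one unqueried set of new elements and regard the nodes storing them as empty.

\para{The Queries.}
For every $(i,a,j,b)\in[m]\times[q]\times[m]\times[q]$ we ask for $A_{i,a}\cap A_{j,b}$. This is
an SI query. It is also a 2P, an FP and a 2FP query, because
\[
 x\in A_{i,a}\iff\text{document $x$ contains }(i,a)^+\iff\text{document $x$ avoids }(i,a)^-.
\]
There are $m^2q^2$ queries. For each pair $(i,j)$, every row is reported by exactly one of them,
so the average output size is exactly $D/q^2$.

\para{Analysis.}
Take any data structure with $S$ nodes and query time $Q+ck$. If a node $v$ is rich for the query
$(i,a,j,b)$, then both columns $i$ and $j$ are crowded for $N(v)$. By Lemma~\ref{lem:table}, each
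node is thus rich for at most $\ell^2q^2$ queries. So the average query has at most $S\ell^2/m^2$
rich nodes, and averaging Lemma~\ref{lem:count} over all queries gives
\[
 \frac{D}{q^2}\;\le\;Q+2B+\frac{BS\ell^2}{m^2}.
\]
We choose $D=2q^2(Q+B)$, and this becomes
\begin{equation}\label{eq:space}
 S\;\ge\;\frac{m^2Q}{B\ell^2}.
\end{equation}
It remains to substitute the other parameters.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Set
\[
 \beta=2+\Bigl\lceil\sqrt{\log(n/Q)/c}\,\Bigr\rceil,\qquad
 m=\Bigl\lfloor\frac{n}{qD}\Bigr\rfloor,\qquad
 \ell=B\lceil\log n\rceil .
\]
Then $\log B=2c\beta\le 6c+2\sqrt{c\log(n/Q)}$ and $qD=2B^6(Q+B)\le4B^7Q$.

Suppose $m\ge1$. Lemma~\ref{lem:table} applies, because $D<n$ gives $\ell>B\log D$, and
\[ 2m\le n/Q\le2^{c(\beta-2)^2}\le B^{\beta-2}. \]
Moreover $m\ge n/(2qD)\ge n/(8B^7Q)$, so~\eqref{eq:space} yields
\[
 S\,Q\;\ge\;\frac{n^2}{64\,B^{17}\lceil\log n\rceil^2}.
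\]

If $m=0$, then $Q>n/(4B^7)$, and the same bound follows from $S\ge n$. To force $S\ge n$, take as
input $n$ copies of a one-letter document, or one set of $n$ elements. A single query then reports
all $n$ objects.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Q(n)>n$, the first claim follows from $S(n)\ge n$. Otherwise apply
Theorem~\ref{thm:explicit} with $Q=\lceil Q(n)\rceil$ and constant $c$. This
gives~\eqref{eq:sharp}, and hence the first claim.

For the second claim, let $Q_0=n^{(1-2\alpha)/(1+2\alpha)}$. Then
$(nk)^{1/2-\alpha}=Q_0^{1/2+\alpha}k^{1/2-\alpha}\le Q_0+k$, so the query time is $O(Q_0)+O(k)$.
By the first claim,
$S(n)=\Omega(n^{2-o(1)}/Q_0)=\Omega\bigl(n^{\frac{1+6\alpha}{1+2\alpha}-o(1)}\bigr)$.
\end{proof}

\section{Extensions}\label{sec:ext}

\para{Binary Alphabets.}
Our documents use at most $n$ distinct letters, each of which fits in a word. To pass to two
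letters, give each letter a name $b_1\cdots b_w$ of $w=\lceil\log n\rceil$ bits and encode it as
$11\,0\,b_1\,0\,b_2\cdots0\,b_w\,0$. In an encoded document, $11$ occurs only at the start of a
code word, so all answers are preserved. The input size grows by a factor $O(\log n)$, and reading
the patterns adds $O(\log n)$ to $Q(n)$. Only polylogarithmic factors are lost, so
Theorem~\ref{thm:main} holds for binary documents too.

\para{Slower Reporting.}
Theorem~\ref{thm:explicit} gives $S(n)Q(n)=\Omega(n^{2-o(1)})$ whenever $c=o(\log n)$, that is,
for query time $Q(n)+k\cdot o(\log n)$. This range cannot be enlarged in the model: a balanced
binary tree on the objects has $O(n)$ nodes and reaches any $k$ of them through $O(1+k\log n)$
nodes.

\section{Conclusions}

The trade-off $S(n)Q(n)=\Omega(n^{2-o(1)})$ for two-pattern and set intersection reporting follows
from two elementary facts. A fast query with a large answer has many rich nodes, and on a random
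table no node is rich for many queries. We close with three questions.
\begin{enumerate}
\item Can the factor $2^{O(\sqrt{\log(n/Q(n))})}$ in~\eqref{eq:sharp} be replaced by a
polylogarithmic one?
\item Lemma~\ref{lem:table} is our only use of randomness. Is there an explicit table with similar
parameters and an equally elementary analysis?
\item Lemma~\ref{lem:count} holds for every reporting problem. Does it also shorten the wild card
and gapped pattern lower bounds of~\cite{AN16}?
\end{enumerate}

\begin{thebibliography}{99}\small

\bibitem{Afs12} P.~Afshani.
Improved pointer machine and I/O lower bounds for simplex range reporting and related problems.
In \emph{Proc.\ SoCG}, 2012.

\bibitem{AC22} P.~Afshani and P.~Cheng.
On semialgebraic range reporting.
In \emph{Proc.\ SoCG}, 2022. arXiv:2203.07096.

\bibitem{AC23} P.~Afshani and P.~Cheng.
An optimal lower bound for simplex range reporting.
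In \emph{Proc.\ SOSA}, 2023. arXiv:2210.14736.

\bibitem{AN16} P.~Afshani and J.~S. Nielsen.
Data structure lower bounds for document indexing problems.
In \emph{Proc.\ ICALP}, 2016. Full version: arXiv:1604.06264.

\bibitem{Cha90} B.~Chazelle.
Lower bounds for orthogonal range searching: I. The reporting case.
\emph{J.~ACM}, 37(2):200--212, 1990.

\bibitem{CR96} B.~Chazelle and B.~Rosenberg.
Simplex range reporting on a pointer machine.
\emph{Comput.\ Geom.}, 5:237--247, 1996.

\bibitem{CP10} H.~Cohen and E.~Porat.
Fast set intersection and two-patterns matching.
\emph{Theoret.\ Comput.\ Sci.}, 411:3795--3800, 2010.

\bibitem{DMRU95} P.~Dietz, K.~Mehlhorn, R.~Raman, and C.~Uhrig.
Lower bounds for set intersection queries.
\emph{Algorithmica}, 14:154--168, 1995.

\bibitem{FKMS03} P.~Ferragina, N.~Koudas, S.~Muthukrishnan, and D.~Srivastava.
Two-dimensional substring indexing.
\emph{J.~Comput.\ Syst.\ Sci.}, 66(4):763--774, 2003.

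\bibitem{FGK+12} J.~Fischer, T.~Gagie, T.~Kopelowitz, M.~Lewenstein, V.~M\"akinen, L.~Salmela, and
N.~V\"alim\"aki.
Forbidden patterns.
In \emph{Proc.\ LATIN}, 2012.

\bibitem{GKLP17} I.~Goldstein, T.~Kopelowitz, M.~Lewenstein, and E.~Porat.
Conditional lower bounds for space/time tradeoffs.
In \emph{Proc.\ WADS}, 2017. arXiv:1706.05847.

\bibitem{HKMPS02} J.~M. Hellerstein, E.~Koutsoupias, D.~P. Miranker, C.~H. Papadimitriou, and
V.~Samoladas.
On a model of indexability and its bounds for range queries.
\emph{J.~ACM}, 49(1):35--55, 2002.

\bibitem{HSTV12} W.-K. Hon, R.~Shah, S.~V. Thankachan, and J.~S. Vitter.
Document listing for queries with excluded pattern.
In \emph{Proc.\ CPM}, 2012.

\bibitem{LMNT15} K.~G. Larsen, J.~I. Munro, J.~S. Nielsen, and S.~V. Thankachan.
On hardness of several string indexing problems.
\emph{Theoret.\ Comput.\ Sci.}, 582:74--82, 2015.

\bibitem{MM75} A.~Meir and J.~W. Moon.
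Relations between packing and covering numbers of a tree.
\emph{Pacific J.\ Math.}, 61(1):225--233, 1975.

\bibitem{Smi26} B.~Smith.
Refuting the Strong SetIntersection Conjecture.
Preprint, arXiv:2612.48857.

\bibitem{Tar79} R.~E. Tarjan.
A class of algorithms which require nonlinear time to maintain disjoint sets.
\emph{J.~Comput.\ Syst.\ Sci.}, 18(2):110--127, 1979.

\end{thebibliography}

\end{document}
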